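# The Leading Term of Sublevel Set Integrals with Smooth Phase in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a smooth real-valued function near the origin of $\mathbb R^n$. We assume throughout that $S(0)=0$ and that the Taylor series $\hat S$ of $S$ at the origin is not zero. For real-valued $\phi\in C_c^\infty(\mathbb R^n)$ with sufficiently small support, we study

$$I_{S,\phi}(\epsilon)=\int_{\{0<S<\epsilon\}}\phi,\qquad J_{S,\phi}(\lambda)=\int e^{i\lambda S}\phi \tag{1.1}$$

as $\epsilon\to0$ and $\lambda\to+\infty$. Note that $I_{|S|,\phi}=I_{S,\phi}+I_{-S,\phi}$. We call $\phi$ *positive* if $\phi\ge0$ and $\phi(0)>0$.

For real-analytic $S$, resolution of singularities gives

$$I_{S,\phi}(\epsilon)=\big(c(\phi)+o(1)\big)\,\epsilon^r|\ln\epsilon|^p. \tag{1.2}$$

Here $r>0$ is rational, $0\le p\le n-1$, and the corresponding coefficient for $|S|$ is nonzero when $\phi$ is positive; see Chapter 7 of [AGV]. We will show that (1.2) holds for all smooth $S$, with a sharp exponent $r$, precisely when $n\le3$. We begin with what is known for $n=2$.

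**Definition 1.1.** Write $\hat S=\sum s_{ij}x^iy^j$. The *Newton polygon* is the convex hull of the quadrants $(i,j)+[0,\infty)^2$ with $s_{ij}\neq0$. The diagonal, or *bisectrix*, meets its boundary at a point $(d,d)$. For a compact edge $e$, we let $S_e$ be the sum of the terms whose exponents lie on $e$.

**Definition 1.2** ([G1]). The coordinates are *superadapted* if, for each compact edge $e$ containing $(d,d)$, all nonzero real roots of $S_e(\pm1,y)$ have order less than $d$. One is then in *Case 1, 2* or *3* according as $(d,d)$ is interior to a compact edge, is a vertex, or is interior to an unbounded edge.

Building on Varchenko's work [V], Greenblatt [G1] showed that a smooth phase with a degenerate critical point has superadapted coordinates, in which $d>1$. His main theorem gives (1.2) for smooth $S$ with $(r,p)=(1/d,0)$ in Case 1 and $(1/d,1)$ in Case 2. The coefficient is explicit, and for $|S|$ it is nonzero when $\phi$ is positive. In Case 3 the theorem requires $S$ to be real-analytic. For smooth $S$ in Case 3 and positive $\phi$, he obtained the bounds

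$$c_\delta\,\epsilon^{1/d+\delta}\le I_{|S|,\phi}(\epsilon)\le C\epsilon^{1/d}\qquad(\delta>0). \tag{1.3}$$

The leading term of $J_{S,\phi}$ for smooth phases in Cases 1 and 2 was later found by Ikromov and Müller [IM], with formulas in [G3]. Case 3 is excluded there because flat functions affect the answer. For $y^d+e^{-1/|x|^q}$, a factor $(\ln\lambda)^{-1/q}$ appears; see Iosevich and Sawyer [IS] and Kamimoto and Nose [KN1]. Local zeta functions of similar model phases are analyzed in [KN2] and [N], and Kamimoto [Ka] continues the local zeta function of a general smooth planar phase to a half-plane. We know of no earlier asymptotic formula for a general smooth phase in Case 3, or for a general smooth phase in three variables.

Suppose that we are in Case 3 with $d>1$. Interchanging the variables if necessary, we may assume that $(d,d)$ lies on the horizontal edge. Its endpoint is $(a,d)$ with $a<d$. Fix a large integer $k$. As we check in Section 3, for small $x\ne0$ the function $\partial_y^{d-1}S(x,\cdot)$ has exactly one zero $\psi(x)$ in $|y|\le|x|^k$, and $\psi$ is smooth and flat at $0$.

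**Definition 1.3.** Let $b_j(x)=\partial_y^jS(x,\psi(x))/j!$. For $x\neq0$ put

$$\rho(x)=\max_{0\le j\le d-2}\left(\frac{|b_j(x)|^d}{|b_d(x)|^j}\right)^{1/(d-j)},\qquad \alpha_\pm(x)=\big|\{t:0<\pm b_d(x)t^d<1\}\big|.$$

We also write $\phi_0(x)=\phi(x,\psi(x))$ and

$$W(\epsilon)=\int_{\{\rho\le\epsilon\}}|b_d|^{-1/d}|\phi_0|\,dx.$$

Thus $\rho(x)=0$ exactly when $S(x,\cdot)$ vanishes to order $d$ at $\psi(x)$. We say that $X\subset(0,1)$ has *logarithmic density zero* if $\int_{X\cap[\epsilon,1]}dt/t=o(|\ln\epsilon|)$.

**Theorem 1.1.** *Suppose that $S$ is smooth and in Case 3, with $d>1$.*

**a)** *One has*

$$\lim_{\epsilon\to0}\epsilon^{-1/d}I_{S,\phi}(\epsilon)=\int_{\{\rho=0\}}\alpha_+\phi_0\,dx. \tag{1.4}$$

**b)** *Let $\phi(0)\ne0$. As $\epsilon\to0$ outside a set of logarithmic density zero,*

$$\epsilon^{-1/d}I_{S,\phi}(\epsilon)=\int_{\{\rho\le\epsilon\}}\alpha_+\phi_0\,dx+o(W(\epsilon)). \tag{1.5}$$

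*In particular, for positive $\phi$ and the same $\epsilon$,*

$$I_{|S|,\phi}(\epsilon)\sim2\epsilon^{1/d}W(\epsilon). \tag{1.6}$$

*No exceptional set is needed if $W(2\epsilon)/W(\epsilon)\to1$.*

For real-analytic $S$ one has $\psi=\rho=0$, and (1.4) is Theorem 1.1c) of [G1]. Part b) identifies the leading term even when the limit (1.4) is zero for both $S$ and $-S$.

The oscillatory integral behaves differently. Put

$$\beta=\Gamma(1+1/d)\big(e^{i\pi/(2d)}\alpha_++e^{-i\pi/(2d)}\alpha_-\big),\qquad Z=\{x:\ b_0'=b_1=\dots=b_{d-1}=0\}.$$

**Theorem 1.2.** *In the setting of Theorem 1.1,*

$$\lambda^{1/d}J_{S,\phi}(\lambda)=\int_Ze^{i\lambda b_0}\beta\phi_0\,dx+o(1). \tag{1.7}$$

*The mean of the left side over $[0,\Lambda]$ tends to $\int_{\{\rho=0\}}\beta\phi_0\,dx$ as $\Lambda\to\infty$. If $0$ is the only critical value of $S$ near the origin, the left side itself has this limit.*

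Our main theorem concerns three variables. It assumes nothing about Newton polyhedra or coordinates.

**Theorem 1.3.** *Let $S$ be smooth and $n=3$. There are a rational $r>0$, an integer $p\in\{0,1,2\}$ and a number $A\ge0$, all determined by $\hat S$, with the following properties.*

**a)** *There are a neighborhood $U$ of $0$ and a finite nonnegative measure $\mu$ on $U\setminus\{0\}$ such that, for $\phi\in C_c^\infty(U)$,*

$$\lim_{\epsilon\to0}\frac{I_{S,\phi}(\epsilon)}{\epsilon^r|\ln\epsilon|^p}=A\phi(0)+\int\phi\,d\mu. \tag{1.8}$$

**b)** *If $\phi$ is positive, then $\ln I_{|S|,\phi}(\epsilon)/\ln\epsilon\to r$.*

**c)** *There is a smooth $\tilde S$ with Taylor series $\hat S$ such that $I_{|\tilde S|,\phi}(\epsilon)/(\epsilon^r|\ln\epsilon|^p)$ has a nonzero limit for all positive $\phi$ of small support. If $S$ is real-analytic, one may take $\tilde S=S$.*

The last theorem shows that these results are sharp.

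**Theorem 1.4. a)** *There is a smooth $S(x,y)$ with $\hat S=y^2$ such that, for every positive $\phi$, the function $\lambda^{1/2}J_{S,\phi}(\lambda)$ has no limit and (1.6) fails along a sequence.*

**b)** *For every $n\ge4$ there is a smooth $S\ge0$ with $\hat S\neq0$ such that, for every positive $\phi$,*

$$\liminf_{\epsilon\to0}\frac{\ln I_{S,\phi}(\epsilon)}{\ln\epsilon}\le\frac12,\qquad\limsup_{\epsilon\to0}\frac{\ln I_{S,\phi}(\epsilon)}{\ln\epsilon}\ge\frac34.$$

**Comment 1.** For $S=y^d+e^{-1/|x|^q}$ and positive $\phi$, one has $W(\epsilon)\sim2\phi(0)|\ln\epsilon|^{-1/q}$. So the limits (1.4) and (1.8) can vanish for both $S$ and $-S$, and $\tilde S$ cannot always be replaced by $S$ in Theorem 1.3c).

**Comment 2.** The proof obtains $A$ as a limit of coefficients attached to Taylor polynomials, and $\mu$ by integrating two-dimensional coefficients over slices. We do not give a closed formula for $A$, or three-dimensional versions of (1.5) and (1.7).

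We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ when also $g\lesssim f$. Constants may depend on the phase and the amplitude.

## 2. Preliminary lemmas

We use van der Corput's lemma in two forms; see [C] and Chapter 8 of [S]. If $|F^{(j)}|\ge B$ on an interval and $j\ge1$, then $|\{|F|<t\}|\le C_j(t/B)^{1/j}$. If $j\ge2$, then also

$$\Big|\int e^{i\lambda F}\phi\Big|\le C_j(\lambda B)^{-1/j}(\|\phi\|_\infty+\|\phi'\|_1).$$

**Lemma 2.1.** *Suppose that $\max_{0\le j\le k}R^j|F^{(j)}|\ge\rho$ throughout an interval, and that each of $F',\dots,F^{(k)}$ has at most $n$ intervals of monotonicity. Then, for $t\le\rho$,*

$$|\{|F|<t\}|\le C_{k,n}R(t/\rho)^{1/k}.$$

**Proof.** The set is covered by a bounded number of intervals, on each of which $|F^{(j)}|\ge\rho R^{-j}$ for some $1\le j\le k$. Apply van der Corput's lemma to each.

We need the following facts from real algebraic geometry [BCR].

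- Sets and functions defined by first-order formulas from semialgebraic data are semialgebraic, and such statements transfer between real closed fields.
- In a semialgebraic family, subsets of $\mathbb R$ have a bounded number of components, and functions of one variable have a bounded number of intervals of monotonicity.
- As $t\to0^+$, a semialgebraic function of $t$ is eventually zero or is asymptotic to $ct^\gamma$ with $\gamma\in\mathbb Q$.

The last fact implies that a locally bounded semialgebraic function on a bounded open semialgebraic set $X$ is $O(\operatorname{dist}(\cdot,\partial X)^{-K})$ for some $K$. We also use two deeper results.

**Theorem A** (Comte, Lion and Rolin [CLR]). *The volume of a semialgebraic family of bounded sets $E_t$, $t>0$, is a polynomial in subanalytic functions of $t$ and their logarithms. Hence, as $t\to0$, it is eventually zero or is asymptotic to $ct^\gamma|\ln t|^q$, where $c>0$, $\gamma\in\mathbb Q$ and $q$ is a nonnegative integer.*

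**Theorem B** (Karpushkin [K]; see also the statement in [G2]). *Let $P$ be real-analytic near $0\in\mathbb R^2$, with $P(0)=0$, and suppose that $\{|P|<t\}$ has area $O(t^\gamma|\ln t|^p)$ near $0$. Then on some disc about $0$ the same bound holds for $P+f$. It is uniform in $0<t\le1/2$ and in real-analytic $f$ whose holomorphic extension to a fixed complex neighborhood is sufficiently small.*

When $\nabla P(0)\ne0$, Theorem B is just van der Corput's lemma. The next two lemmas will be used to avoid losing logarithms.

**Lemma 2.2.** *Let $f(\tau,r)\ge0$ be semialgebraic and let $p\in\{0,1\}$. Suppose that $\int_{\rho^2}^\rho f\,dr/r\le|\ln\rho|^p$ for all $\tau$ and all $\rho\le1/2$. Then $\int_\rho^{1/2}f\,dr/r\lesssim|\ln\rho|^p$, uniformly in $\tau$.*

**Proof.** For $p=1$, sum the hypothesis over the numbers $2^{-2^i}$.

Let $p=0$. Let $X$ be the set of $(\tau,r)$ with $r\le1/4$ such that $f(\tau,\cdot)$ is monotone on $[r^2,r^{1/2}]$. At such a point, $f(\tau,\cdot)\ge f(\tau,r)$ on $[r^2,r]$ or on $[r,r^{1/2}]$. Hence $f(\tau,r)\le2/|\ln r|$. The semialgebraic function $\sup_\tau(1_Xf)(\tau,r)$ is therefore $O(r^\eta)$ for some $\eta>0$, and is integrable against $dr/r$.

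For fixed $\tau$, the remaining $r\le1/2$ lie in a bounded number of intervals $[c^2,c^{1/2}]$. Each contributes at most $2$.

**Lemma 2.3.** *Let $X$ be a bounded open semialgebraic set. Let $E(\tau,t)$, for $\tau\in X$ and $0<t\le1/2$, be a semialgebraic family of subsets of $[-1,1]^2$. Suppose that $\gamma\in\mathbb Q$ and $|E(\tau,t)|\lesssim t^\gamma|\ln t|$. Then there is an open semialgebraic $Y\subset X$ on which*

$$|E(\tau,t)|\lesssim t^\gamma\big(1+|\ln\operatorname{dist}(\tau,\partial Y)|\big).$$

*Moreover, $Y$ contains every point near which $\sup_t t^{-\gamma}|E(\tau,t)|$ is bounded.*

**Proof.** Let $w(\tau,t,r)$, $r>0$, be the nonincreasing rearrangement of the lengths of the vertical sections of $E(\tau,t)$. It is semialgebraic. The function $f=t^{-\gamma}rw$ satisfies

$$f\le\int_0^\infty f\,\frac{dr}r=t^{-\gamma}|E|.$$

Thus $\sup_{\tau,r}f$ is a semialgebraic function of $t$ that is $O(|\ln t|)$. It is therefore bounded by a constant $C_0$.

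For $\lambda>0$, the set $\{r:f>\lambda\}$ is a bounded number of intervals, with endpoints $0<a_i\le b_i<\infty$. The function $R(\tau,t,\lambda)=\prod b_i/a_i$ is semialgebraic and nonincreasing in $\lambda$, and

$$t^{-\gamma}|E|=\int_0^{C_0}\ln R\,d\lambda. \tag{2.1}$$

Let $Y$ be the set of points with a neighborhood on which $\sup_tR(\cdot,t,\lambda)$ is bounded for each $\lambda>0$. Since $\lambda\ln R\le t^{-\gamma}|E|$, it contains the required points.

The function $\sup_tR$ is locally bounded on $Y\times(0,2C_0)$. Hence $R\lesssim(\lambda\operatorname{dist}(\tau,\partial Y))^{-K}$ for $\lambda\le C_0$. Inserting this in (2.1) proves the lemma.

## 3. Proofs in two dimensions

By Lemma 5.2 of [G1], for large $k$ the region $|y|>|x|^k$ contributes $O(\epsilon^\gamma)$ to $I_{S,\phi}$ and $O(\lambda^{-\gamma})$ to $J_{S,\phi}$. Here $\gamma=(k+1)/(a+kd)>1/d$. So we work on $|y|\le|x|^k$.

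If $k>a$, the function $G(x,t)=x^{-a-kd}S(x,x^kt)$ is smooth and $G(0,t)=s_{ad}t^d$. For $j<d$, the function $\partial_t^jG(x,0)$ is flat. The implicit function theorem, applied to $\partial_t^{d-1}G$, gives the flat function $\psi$.

It follows that $b_0,\dots,b_{d-2}$ are flat, $b_{d-1}=0$, $|b_d|\approx|x|^a$, and $\rho=O(|x|^N)$ for every $N$. On our region,

$$|\partial_y^dS|\approx|b_d|,\qquad|\partial_y^{d+1}S|\lesssim|x|^{-k}|b_d|. \tag{3.1}$$

Since $a<d$, the function $|b_d|^{-1/d}$ is integrable. Put $\kappa=1/d^2$ and

$$E(\epsilon)=\int_{\{\rho>0\}}\min(\rho/\epsilon,\epsilon/\rho)^\kappa\,|b_d|^{-1/d}|\phi_0|\,dx.$$

**Lemma 3.1.** *For some $\eta>0$,*

$$\epsilon^{-1/d}I_{S,\phi}(\epsilon)=\int_{\{\rho\le\epsilon\}}\alpha_+\phi_0\,dx+O\big(E(\epsilon)+\epsilon^\eta\big).$$

**Proof.** Fix $x$, and set

$$F(t)=S(x,\psi(x)+t),\qquad w=(\epsilon/|b_d|)^{1/d},\qquad R=(\rho/|b_d|)^{1/d}.$$

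By (3.1), the slice $\{|F|<\epsilon\}$ has length $O(w)$. So the range $|x|\le\epsilon^{1/(2d(k+1))}$ contributes $O(\epsilon^\eta)$ to both sides. In the remaining range, $w|x|^{-k}\lesssim\epsilon^{1/(2d)}$.

The definition of $\rho$ gives $\max_{j\le d-2}|b_j|R^j=\rho$. Taylor's theorem and (3.1) then show that the slice lies in $|t|\lesssim\max(R,w)$.

Suppose first that $\rho\le\epsilon$. For bounded $\tau$,

$$\epsilon^{-1}F(w\tau)=\operatorname{sgn}(b_d)\tau^d+O\big((\rho/\epsilon)^{1/d}+\epsilon^{1/(2d)}\big).$$

An error of size $\theta$ changes the set $\{0<\pm\tau^d<1\}$ by a set of length $O(\theta^{1/d})$. The integral of $\phi$ over $\{0<F<\epsilon\}$ is therefore

$$\epsilon^{1/d}\alpha_+\phi_0+O\big(w(\rho/\epsilon)^\kappa|\phi_0|+w\epsilon^{\kappa/2}\big). \tag{3.2}$$

Now suppose that $\rho>\epsilon$. We claim that $\max_{j<d}R^j|F^{(j)}(t)|\gtrsim\rho$ for all $t$. Fix a small $\theta>0$. For $|t|\ge\theta R$, the claim follows from $|F^{(d-1)}(t)|\gtrsim|b_dt|$. For $|t|<\theta R$, expand $F,\dots,F^{(d-2)}$ about $t$ and evaluate at $0$. This gives

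$$\rho\lesssim\max_{j<d}R^j|F^{(j)}(t)|+\theta\rho,$$

which proves the claim.

By Lemma 2.1, or by the bound $O(w)$ when $\rho\approx\epsilon$, the slice has length

$$\lesssim R(\epsilon/\rho)^{1/(d-1)}\le w(\epsilon/\rho)^\kappa.$$

On the slice, $|\phi-\phi_0|\lesssim\min(1,R)\le R^{1/d}=w^{1/d}(\rho/\epsilon)^\kappa$. So the integral of $|\phi|$ over it is

$$O\big(w(\epsilon/\rho)^\kappa|\phi_0|+w\epsilon^{\kappa/2}\big). \tag{3.3}$$

Integrating (3.2) and (3.3) in $x$ completes the proof.

**Proof of Theorem 1.1.** Part a) follows from Lemma 3.1 by dominated convergence.

In part b), the rapid decay of $\rho$ at $0$ gives $W(\epsilon)\ge c_\delta\epsilon^\delta$ for every $\delta>0$. It therefore suffices to show that $E=o(W)$ off a set of logarithmic density zero. By Fubini's theorem,

$$E(\epsilon)=\kappa\int_1^\infty\big(W(t\epsilon)-W(\epsilon/t)\big)t^{-\kappa-1}dt. \tag{3.4}$$

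The function $h(s)=-\ln W(e^{-s})$ is nondecreasing and bounded below on $\mathbb R$, and $h(s)=o(s)$ as $s\to\infty$. For $0<\theta<\kappa/2$, let $X_\theta$ be the set of $s>0$ such that

$$|h(s')-h(s)|>\theta|s'-s|\quad\text{for some } s'\le2s.$$

Apply the Hardy–Littlewood maximal inequality to the measure $dh$ on $(-\infty,2T]$. It gives $|X_\theta\cap[0,T]|=o(T)$.

If $\epsilon=e^{-s}$ with $s\notin X_\theta$, then $W(t\epsilon)\le t^\theta W(\epsilon)$ for $t\ge1$, and $W(\epsilon/t)\ge t^{-\theta}W(\epsilon)$ for $1\le t\le1/\epsilon$. By (3.4),

$$E(\epsilon)\le(C\theta+\epsilon^\kappa)W(\epsilon).$$

Letting $\theta$ decrease to $0$ sufficiently slowly with $\epsilon$ gives (1.5). Adding the formulas for $S$ and $-S$ gives (1.6), because $\alpha_++\alpha_-=2|b_d|^{-1/d}$.

Finally, suppose that $W(2\epsilon)/W(\epsilon)\to1$. Monotonicity gives $W(t\epsilon)/W(\epsilon)\to1$ for every $t>0$, and iteration gives $W(t\epsilon)\lesssim t^{\kappa/2}W(\epsilon)$ for $t\ge1$. Dominated convergence in (3.4) then gives $E=o(W)$.

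**Proof of Theorem 1.2.** Let

$$K(x,\lambda)=\lambda^{1/d}\int_{|y|\le|x|^k}e^{i\lambda S}\phi\,dy.$$

By (3.1) and van der Corput's lemma, $|K|\lesssim|x|^{-a/d}$. Put $Z_1=\{b_1=\dots=b_{d-1}=0\}$ and fix $x\neq0$.

If $x\in Z_1$, then $\psi(x)$ is the only critical point of the slice. One-dimensional stationary phase gives $K=e^{i\lambda b_0}\beta\phi_0+o(1)$. If $x\notin Z_1$, the derivatives $\partial_yS,\dots,\partial_y^{d-1}S$ have no common zero on the slice, so $K\to0$.

Dominated convergence now gives (1.7) with $Z_1$ in place of $Z$. The part where $b_0'\ne0$ tends to zero by the Riemann–Lebesgue lemma. This proves (1.7).

Averaging in $\lambda$ leaves, in the limit, the integral over $Z\cap\{b_0=0\}$. This set differs from $\{\rho=0\}$ only by countably many points, since simple zeros of $b_0$ are isolated. For the last assertion, note that $(x,\psi(x))$ is a critical point of $S$ when $x\in Z$. Under the stated hypothesis, $b_0$ therefore vanishes on $Z$.

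## 4. One-parameter families in the plane

Give $y$ and $z$ coprime positive integer weights $\kappa_1$ and $\kappa_2$, and put $\delta_\sigma(y,z)=(\sigma^{\kappa_1}y,\sigma^{\kappa_2}z)$. A polynomial $P$ is *weighted homogeneous of degree $D$* if $P\circ\delta_\sigma=\sigma^DP$.

Let $\mathcal P_n$ be the space of real polynomials of degree at most $n$. For weighted homogeneous $P$, a dilation shows that Theorem B holds on all of $[-1,1]^2$, uniformly over a neighborhood of $P$ in $\mathcal P_n$.

We need two versions of this for smooth families. The idea in both is to replace the function by Taylor polynomials at a bounded number of points.

**Lemma 4.1.** *Let $G(s,y,z)$ be smooth near the origin. Suppose that $P=G(0,\cdot)$ is $z^ay^d$ with $0\le a\le d$, or is $(y^2+z^2)^d$, where $d\ge1$ is an integer. Put $p=1$ if $P=z^dy^d$, and $p=0$ otherwise. Then on a fixed neighborhood of $0\in\mathbb R^2$, for small $s$ and $t$,*

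$$|\{|G(s,\cdot)|<t\}|\lesssim t^{1/d}|\ln t|^p.$$

**Proof.** After a linear change of variables and multiplication by a constant, $P$ is monic in $y$ of degree $m=\deg P$. By the Malgrange preparation theorem [M], $G$ is a unit times a monic polynomial $F$ in $y$ of degree $m$, with coefficients smooth in $(s,z)$. By uniqueness in formal Weierstrass preparation, the Taylor series of $F(0,\cdot)$ is $P$. We may assume that $|F|\ge1/2$ for $|y|\ge1$.

The complex roots of $P(\cdot,1)$ have multiplicity at most $d$. Choose real $\theta_j$ such that $\sum_{j=1}^d\theta_j\partial_y^jP(\cdot,1)$ vanishes at none of them. The resultant in $y$ of $F$ and $\sum\theta_j\partial_y^jF$ is then not flat in $z$ when $s=0$. It is therefore a unit times a monic polynomial in $z$.

Let $X_s$ consist of $0$ and the real parts of the roots of that polynomial. This set has bounded cardinality and shrinks to $\{0\}$ as $s\to0$. With $r=\operatorname{dist}(z,X_s)$, we obtain, for some integer $K\ge1$,

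$$\max_{j\le d}|\partial_y^jF|\gtrsim r^K\qquad(|y|\le1). \tag{4.1}$$

Put $n=2Km$. Fix $z$, let $t\le t'\le r^{n/2}$, and let $I$ be a component of $\{y:|F|<t'\}$. Then $|I|\lesssim(t')^{1/m}\le r^K$. At each point of $I$, Taylor's formula gives

$$t'\le\sum_{j\le m}|I|^j|\partial_y^jF|.$$

The terms with $j>d$ are $O(|I|^dr^K)$, so by (4.1) they are controlled by the terms with $j\le d$. Apply Lemma 2.1 with $R=|I|$ and sum over $I$. This gives

$$|\{y:|F|<t\}|\lesssim(t/t')^{1/d}\,|\{y:|F|<t'\}|. \tag{4.2}$$

Fix $z_0\in X_s$ and a sign, and consider the points $z=z_0\pm r$ for which $z_0$ is a nearest point of $X_s$. Let $T(y,\zeta)$ be the Taylor polynomial of degree $n$ in $\zeta$ of $F(s,y,z_0+\zeta)$. It is close to $P$ when $s$ is small. On a small enough neighborhood, $|F-T(y,\pm r)|\le r^n$.

The part of $\{|F|<t\}$ where $r^n\le t$ lies in $\{|T|<2t\}$, and Theorem B bounds its area. By (4.2), the rest has area

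$$\lesssim t^{1/d}\int_{t^{1/n}}^{1/2}f(T,r)\,\frac{dr}r,$$

where

$$f(T,r)=r\inf_{r^n\le t'\le r^{n/2}}(t')^{-1/d}\big|\{y\in[-1,1]:|T(y,\pm r)|<2t'\}\big|.$$

This function is semialgebraic in $(T,r)$. For $\rho^2\le r\le\rho$, the single value $t'=\rho^n$ is admissible. Theorem B thus gives $\int_{\rho^2}^\rho f\,dr/r\lesssim|\ln\rho|^p$, uniformly for $T$ near $P$. Lemma 2.2 finishes the proof.

**Definition 4.1.** Let $P\in\mathbb R[[s]][y,z]$ be weighted homogeneous of degree $D>0$, and put $d=D/(\kappa_1+\kappa_2)$. We call $P$ *balanced* if both of the following hold.

- Its irreducible factors over an algebraic closure of $\mathbb R((s))$ have multiplicity less than $d$.
- The polynomial $P_0=P|_{s=0}$ vanishes to order at most $d$ at every point of $\mathbb R^2\setminus\{0\}$.

Put $p=1$ if $P_0$ attains the order $d$, and $p=0$ otherwise. Weighted polar coordinates give

$$|\{|P_0|<t\}\cap[-1,1]^2|\approx\int_{S^1}\min\big(1,(t/|P_0|)^{1/d}\big)\approx t^{1/d}|\ln t|^p. \tag{4.3}$$

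By Borel's theorem, we may realize the coefficients of $P$ as smooth functions of $s$. We denote the resulting real polynomial by $P_s$.

**Lemma 4.2.** *For each balanced $P$ there is an $L$ with the following property. Suppose that $G$ is smooth and that $G(s,\cdot)-P_s=O(s^L)$ in every $C^n$ norm near $0$. Then on a fixed neighborhood of $0$, for small $s>0$ and $t\le s^L$,*

$$|\{|G(s,\cdot)|<t\}|\lesssim t^{1/d}|\ln s|^p.$$

The logarithm here is that of $s$, not of $t$.

**Proof.** Let $\nu<d$ be the largest multiplicity of a factor of $P$. Off the origin, the zero sets of the irreducible factors are smooth and disjoint. So the derivatives of $P$ of order at most $\nu$ have no common zero there. By the Nullstellensatz, $s^{K_1}y^K$ and $s^{K_1}z^K$ are combinations of these derivatives with coefficients in $\mathbb R[[s]][y,z]$, for some $K$ and $K_1$. Choose $n\ge D$ with

$$1/\nu-2K^2/n>1/d. \tag{4.4}$$

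We first show that, for large $L$, every $T\in\mathcal P_n$ with $T-P_s=O(s^L)$ satisfies

$$|\{|T|<t\}\cap[-1,1]^2|\lesssim t^{1/d}|\ln s|^p. \tag{4.5}$$

For $p=0$ this is Theorem B at $P_0$. For $p=1$, Theorem B allows us to apply Lemma 2.3 on a ball $X\subset\mathcal P_n$ about $P_0$. By (4.3) and Theorem B, the resulting set $Y$ contains every polynomial in $X$ that is weighted homogeneous of degree $D$ and whose real zeros off the origin have order less than $d$.

Transfer this statement to the field of real Puiseux series in $s$. Then $P$ lies in the extension of $Y$, which is open. So for some $K_2$, this extension contains the ball of radius $2s^{K_2}$ about a truncation of $P$ that is accurate to order $K_2+1$. This is a semialgebraic condition on $s$. It holds for a positive infinitesimal, and hence for all small real $s>0$. Thus $T\in Y$ and $\operatorname{dist}(T,\partial Y)\ge s^{K_2}$ when $L>K_2$. This proves (4.5).

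Now replace $P$ by $G$ in the two Nullstellensatz identities, realize the coefficients smoothly, and divide by $s^{K_1}$. If $L>K_1$, we obtain smooth functions $F_1$ and $F_2$ that equal $y^K$ and $z^K$ at $s=0$. They satisfy

$$|F_1|+|F_2|\lesssim s^{-K_1}\max_{|\alpha|\le\nu}|\partial_{y,z}^\alpha G|.$$

By the Malgrange preparation theorem, the ring of smooth germs modulo $(F_1,F_2)$ is generated by $K^2$ elements as a module over the smooth germs in $s$. By the Cayley–Hamilton theorem, the ideal $(F_1,F_2)$ contains a monic polynomial in $y$ and a monic polynomial in $z$. Both have degree $K^2$ and coefficients depending only on $s$. Taking real parts of their roots, we find a set $X_s$ of at most $K^4$ points such that

$$\max_{|\alpha|\le\nu}|\partial^\alpha_{y,z} G|\gtrsim s^{K_1}\operatorname{dist}((y,z),X_s)^{K^2}.$$

On a disc of radius $t^{1/n}$ about a point of $X_s$, the function $G$ differs by $O(t)$ from a Taylor polynomial to which (4.5) applies.

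Off these discs, the last maximum is at least $\tau=cs^{K_1}t^{K^2/n}$. For large $L$, this is much larger than $t$. Cover the rest of $\{|G|<t\}$ by $O(\tau^{-2})$ discs of radius $c'\tau$. On each, a directional derivative of some order $1\le j\le\nu$ is $\gtrsim\tau$ in absolute value. Van der Corput's lemma bounds the total area by $C\tau^{-2}t^{1/\nu}$. By (4.4), this is $O(t^{1/d})$ for $t\le s^L$ and large $L$. This proves the lemma.

Let $\mathbb F$ be the field of formal real Puiseux series in $u$, or its subfield of convergent series. Both are real closed. The *elementary maps* are the interchange of $y$ and $z$, the shears $(y+cz^m,z)$ with $m\ge1$, and the invertible diagonal maps, all with coefficients in $\mathbb F$.

The next lemma runs Varchenko's algorithm [V] over $\mathbb F$; compare Section 7 of [G1]. Its last step is an elementary form of semistable reduction.

**Lemma 4.3.** *Let $0\ne H\in\mathbb F[[y,z]]$ with $H(0)=0$. There are weights and a finite composition $\Psi$ of elementary maps such that the part of $H\circ\Psi$ of lowest weight is $MP$. Here $0\ne M\in\mathbb F$ and one of the following holds.*

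**i)** *$P=z^dy^d$ or $P=(y^2+z^2)^d$.*

**ii)** *$P=z^ay^d$ with $a<d$. Moreover, $H\circ\Psi$ has a factor $y-\psi(z)$ of multiplicity exactly $d$, where $\psi\in\mathbb F[[z]]$ and all terms of $\psi$ have larger weight than $y$.*

**iii)** *$P$ is balanced, with $s=u^{1/e}$ for some positive integer $e$.*

**Proof.** Over $\mathbb F(\sqrt{-1})$, a weighted homogeneous polynomial factors as

$$c\,z^ay^b\prod_i(y^{\kappa_2}-\lambda_iz^{\kappa_1})^{n_i}, \tag{4.6}$$

with distinct nonzero $\lambda_i$. Its degree satisfies $D\ge\kappa_1\kappa_2\sum n_i$. Put $d=D/(\kappa_1+\kappa_2)$.

If both weights exceed $1$, then every $n_i<d$. If $\lambda_i\notin\mathbb F$, its conjugate also occurs. In that case $n_i<d$, unless the polynomial is a multiple of the $d$th power of a definite quadratic form.

If the bisectrix meets the Newton polygon of $H$ at a vertex, we have i). If it meets the interior of an unbounded edge, we have ii) with $\psi=0$, possibly after an interchange.

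Otherwise it meets the interior of a compact edge, whose polynomial (4.6) has $a,b<d$. A power of a definite form gives i) after completing the square. Apart from that case, suppose that some $n_i=k\ge d$. Then $\lambda_i\in\mathbb F$, and we may assume that $\kappa_2=1$. Substitute $y+\lambda_iz^{\kappa_1}$ for $y$. The new polygon has a vertex $z^{a'}y^k$ with $a'\le d\le k$. If $a'=k$, we have i). If not, we repeat the procedure.

With each repetition, $\kappa_1/\kappa_2$ increases and $k$ does not increase. If the process never stops, then eventually $k$ and $a'<k$ are constant, and the edge polynomials are $cz^{a'}(y-\lambda z^m)^k$ with $m\to\infty$. After all the shears, the series is divisible by exactly $y^k$. Stopping after a large finite number of them gives ii).

We are left with an edge polynomial $P$ whose multiplicities are all less than $d$. We make it balanced by substitutions that preserve weights.

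Suppose that both weights exceed $1$. There are monomials of $y$-degree below $d$ and monomials of $y$-degree above $d$. Rescale $y$ so that the largest absolute values of the coefficients in these two groups agree. Then divide by a coefficient of $P$ of largest absolute value. The polynomial $P_0$ contains either $z^dy^d$ or monomials from both groups. Hence $y$ and $z$ each divide it at most $d$ times. Its other factors have multiplicity less than $d$, as noted above.

Otherwise we may assume that $\kappa_2=1$. Write $P=z^DQ(y/z^{\kappa_1})$. Then $\deg Q>d$, and all roots of $Q$ have multiplicity less than $d$. Take a smallest closed disc in $\mathbb F(\sqrt{-1})$, with center in $\mathbb F$, that contains more than $d$ roots counted with multiplicity. It exists by transfer from $\mathbb R$, and its radius is positive. A shear and a rescaling make it the unit disc.

Divide by a coefficient of largest absolute value. The roots of $Q|_{s=0}$ are the values at $s=0$ of the bounded roots of $Q$. So $Q|_{s=0}$ has degree greater than $d$, and $z$ divides $P_0$ fewer than $d$ times. By minimality of the disc, no real root of $Q|_{s=0}$ has multiplicity greater than $d$. This gives iii).

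## 5. Proofs in three dimensions

Let $S_m$ be the lowest homogeneous part of $\hat S$. Choose linear coordinates in which $S_m$ is nonzero at the three coordinate vectors.

Space is covered by six cones on which $\pm x_i=\max_j|x_j|$. They are all treated alike, so we describe the one with $x_1>0$. Write $x=(u,uv)$ with $v\in\mathbb R^2$, so that $dx=u^2\,du\,dv$. We regard functions of $x$ as functions of $(u,v)$, and put

$$V_R(u,\epsilon)=\big|\{v\in[-R,R]^2:|S(u,uv)|<\epsilon\}\big|.$$

**Lemma 5.1.** *There are an integer $N_0$ and a finite, possibly empty, family of functions*

$$E_i(u,\epsilon)=\epsilon^{r_i}|\ln\epsilon|^{p_i}u^{\gamma_i}|\ln u|^{q_i},$$

*constructed from $\hat S$ alone, with the following properties for small $u$. Here $r_i>0$ and $\gamma_i$ are rational, $p_i\in\{0,1\}$, and $q_i\ge0$.*

**a)** *$V_2\lesssim\sum_iE_i$ for $\epsilon\le u^{N_0}$.*

**b)** *For each $i$, some smooth $\tilde S$ with Taylor series $\hat S$ satisfies $V_4\gtrsim E_i$ for all $\epsilon\le u^{N_0}$. If $S$ is real-analytic, the construction can be made with $\tilde S=S$.*

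**c)** *For each $i$ and each $N>N_0$, the function $S$ itself satisfies $V_4\gtrsim E_i$ when $u^N\le\epsilon\le u^{N_0}$ and $u$ is small in terms of $N$.*

**Proof.** Part c) follows from b), since $S-\tilde S=O(u^{N+1})$. We prove a) and b) in three steps.

Throughout, $s=u^{1/e}$ for a suitable common denominator $e$. We realize each Puiseux series as a power of $s$ times a smooth function of $s$. Formal identities then hold up to flat errors. Formal Puiseux expansions are applied to smooth phases in a related way in [R] and [Ka]. If $S$ is real-analytic, we use convergent series everywhere, and no flat errors arise.

*Step 1. The exceptional arcs.* Factor $\hat S=\prod_{j=1}^m\hat f_j^{\,j}$, where $\hat f=\prod\hat f_j$ is squarefree. Choose smooth functions $f_j$ with these Taylor series, and put

$$f=\prod f_j,\qquad S^\sharp=\prod f_j^{\,j}.$$

The series $\hat f$ is a unit times a Weierstrass polynomial in $x_3$. The discriminant of this polynomial is nonzero and lies in the ideal $(\hat f,\partial_3\hat f)$. It is the product of a power of $x_1$, a unit, and a monic polynomial in $x_2$. The same holds with $x_2$ and $x_3$ interchanged.

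Consequently, the ideal generated by $\hat f$ and its $v$-derivatives contains nonzero polynomials $R_1(v_1)$ and $R_2(v_2)$ with coefficients in $\mathbb R[[u]]$. Their roots are complex Puiseux series. Call a pair $\xi$, consisting of a root of $R_1$ and a root of $R_2$, an *exceptional arc* if it is real, has no negative powers of $u$, and satisfies $\xi(0)\in[-3,3]^2$.

Given $k$, choose truncations $\xi^\flat=\xi+o(u^k)$ and let

$$\Omega_u=\{v\in[-3,3]^2:|v-\xi^\flat(u)|\ge u^k\text{ for all exceptional }\xi\}.$$

A point of $\Omega_u$ is at distance at least a fixed power of $u$ from every pair of roots. So $|R_1|+|R_2|$ is bounded below there by a power of $u$. For some $K=K(k)$ and small $u$, this gives

$$|f|+|\nabla_vf|\ge u^K\quad\text{on }\Omega_u. \tag{5.1}$$

*Step 2. Near an exceptional arc.* Let

$$H(w)=\hat S(u,u(\xi+w))\in\mathbb F[[w]].$$

This series is nonzero, because its coefficient of $u^m$ is $S_m(1,\xi(0)+w)$. If $H(0)\neq0$, then for some $k$ we have $|S|\ge u^k$ on the disc of radius $4u^k$ about $\xi(u)$. That disc contributes nothing once $N_0\ge k$.

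Otherwise apply Lemma 4.3. Let $D$ be the weighted degree of $P$, and put

$$\Phi_u=\xi+\Psi\circ\delta_{u^l},\qquad M_u=u^{lD}M(u).$$

For large $l$, the polynomial map $\Phi_u-\xi$ has coefficients that are $O(u)$ and smooth in $s$. Its Jacobian is independent of $(y,z)$ and comparable to a power of $u$. Its inverse is a polynomial map whose coefficients are bounded by a negative power of $u$. On $[-1,1]^2$,

$$S(u,u\Phi_u)=M_u(P_s+A_s+F_s). \tag{5.2}$$

Here $F_s$ is a polynomial with flat coefficients, and the Taylor series of $A_s$ at $(y,z)=0$ has only terms of weight greater than $D$.

The left side of (5.2) is bounded in every $C^n$ norm. So $A_s=O(u^{-K'})$ in every $C^n$ norm, with $K'$ independent of $n$. Increasing $l$ by $l'$ replaces $A_s$ by $u^{-l'D}A_s\circ\delta_{u^{l'}}$, which is $O(u^{l'-K'})$ in every $C^n$ norm. We may therefore arrange that $A_s=O(s^L)$ for any prescribed $L$, and that

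$$|A_s\circ\delta_\sigma|\le s\,\sigma^{D+1}\quad\text{on }[-1,1]^2\qquad(0<\sigma\le1). \tag{5.3}$$

The function $G=P_s+A_s+F_s$ is smooth at $s=0$, being a bounded quotient of a smooth function by a power of $s$. Lemma 4.1 or Lemma 4.2 now gives a neighborhood $B$ of $0$ such that, for large $N_0$ and $\epsilon\le u^{N_0}$,

$$|\{v\in\Phi_u(B):|S|<\epsilon\}|\lesssim|\det\Phi_u'|\,(\epsilon/|M_u|)^{1/d}\,\Lambda. \tag{5.4}$$

Here $\Lambda=|\ln\epsilon|$ if $P=z^dy^d$, $\Lambda=|\ln u|^p$ if $P$ is balanced, and $\Lambda=1$ otherwise. Up to constants, we take the right side of (5.4) as one of the $E_i$. For some $k$ determined by the formal data, $\Phi_u(B)$ contains the disc of radius $4u^k$ about $\xi(u)$.

We next prove b) for this $E_i$. Put $t=\epsilon/|M_u|$. In cases i) and iii) of Lemma 4.3, set

$$\tilde S=S-M_uF_s\circ\Phi_u^{-1}.$$

The subtracted function is a polynomial in $x_2,x_3$ with coefficients flat in $x_1$, so it extends smoothly by zero to $x_1\le0$. We must bound the area of $\{|P_s+A_s|<t\}$ from below.

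If $P=z^dy^d$, choose $\sigma$ with $\sigma^{D+1}=t$. By (5.3), the set contains the part of $\delta_\sigma([-1,1]^2)$ where $|P|<t/2$. That part has area $\gtrsim t^{1/d}|\ln t|$.

If $P$ is balanced, let $X=\{|P_0|<s\}\cap[-1,1]^2$. On $\delta_\sigma X$ we have $|P_s+A_s|<Cs\sigma^D$. By (4.3),

$$|\delta_\sigma X|\gtrsim(s\sigma^D)^{1/d}|\ln s|^p.$$

Choosing $Cs\sigma^D=t$ gives the required bound. The same argument, with $p=0$, handles $(y^2+z^2)^d$.

In case ii), take $\tilde S=S^\sharp$. The series $\hat f$ has no repeated factor in $\mathbb F[[w]]$, since such a factor would divide both $R_1$ and $R_2$. So, in the coordinates given by $\Psi$, the factor $y-\psi$ divides exactly one $\hat f_j$, and divides it once. Necessarily $j=d$.

The lowest part of $\hat f_d$ is divisible by $y$, and its $d$th power divides $z^ay^d$. Since $a<d$, it is a scalar multiple of $y$. Apply the rescaling above to each $f_j$, with $l$ large. Then $f_d$ becomes a multiple of a function $g_s$ that tends to $y$ in $C^1$, and

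$$|S^\sharp(u,u\Phi_u)|\lesssim|M_u|\,|g_s|^d.$$

For each $z\in[-1,1]$, the function $g_s(\cdot,z)$ has a zero near $0$. This gives area $\gtrsim t^{1/d}$, as required.

*Step 3. Away from the exceptional arcs.* Fix $k$ large enough for all the arcs, and take $K$ from (5.1). Let $\ell=u^{K_1}$, where $K_1$ is much larger than $k$ and $m^2K$.

Put $h_j=\prod_{i\ne j}f_i^{\,i}$. Let $f_j^\flat$ and $h_j^\flat$ be the Taylor polynomials in $x$ of degree $3K_1$ of $f_j$ and $h_j$. Define

$$D_j(u)=\{v\in\Omega_u:|f_j^\flat|\le\ell^2\},\qquad w_j(u)=\ell^{-2}\int_{D_j(u)}|h_j^\flat|^{-1/j}\,dv.$$

Let $v_0\in D_j(u)$, and let $\Delta$ be the disc of radius $\ell$ about $v_0$. By (5.1), $|\nabla_vf_j|$ and all $|f_i|$ with $i\ne j$ are $\gtrsim u^K$ at $v_0$. Hence $\nabla_vf_j$ and $h_j$ are constant on $\Delta$ up to relative errors $o(1)$, and so are their polynomial replacements.

For $0<\tau\le\ell^2$, the parts of $\Delta$ where $|f_j|\le\tau$ and where $|f_j^\flat|\le\tau$ therefore both have area $\approx\ell\tau/|\nabla_vf_j(v_0)|$. Let $b$ be the value of $|h_j|^{1/j}|\nabla_vf_j|$ at $v_0$. For large $N_0$ and $\epsilon\le u^{N_0}$, we get

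$$\ell^{-2}\int_{\Delta\cap\{|f_j^\flat|\le\ell^2\}}|h_j^\flat|^{-1/j}\approx\frac\ell b,\qquad |\Delta\cap\{|S^\sharp|<\epsilon\}|\gtrsim\epsilon^{1/j}\frac\ell b. \tag{5.5}$$

Let $\partial$ denote differentiation in the direction of $\nabla_vf_j(v_0)$. On $\Delta$,

$$\partial^jS=j!\,h_j(\partial f_j)^j+O(\ell),$$

so $|\partial^jS|\approx b^j$. Van der Corput's lemma gives

$$|\Delta\cap\{|S|<\epsilon\}|\lesssim\epsilon^{1/j}\ell/b. \tag{5.6}$$

Suppose that $v\in[-2,2]^2$ is at distance at least $4u^k$ from every $\xi(u)$, and that $|S|<\epsilon$ at $v$. If $N_0$ is large, then $v$ belongs to some $D_j(u)$. Also, the disc of radius $\ell$ about $v$ lies in $\Omega_u$. For each $j$, sum (5.6) over a maximal $\ell$-separated set of such points. The discs have bounded overlap, so by (5.5) these points $v$ occupy area $\lesssim\sum_j\epsilon^{1/j}w_j(u)$.

Summing (5.5) over a maximal $\ell$-separated subset of $D_j(u)$ shows, in the same way, that $S^\sharp$ satisfies $V_4\gtrsim\epsilon^{1/j}w_j(u)$.

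By Theorem A, each $w_j$ is eventually zero or is comparable to some $u^\gamma|\ln u|^q$. We add the corresponding functions $\epsilon^{1/j}u^\gamma|\ln u|^q$ to our family. This completes the proof of Lemma 5.1.

**Proof of Theorem 1.3.** Collect the functions $E_i$, $i\ge1$, from all six cones, with a common $N_0$. For integers $N\ge2N_0$, put

$$\mathcal M_N(\epsilon)=|\{|x|^N\le\epsilon,\ |S|<\epsilon\}|.$$

Let $T$ be the Taylor polynomial of $S$ of degree $2N$. For small $\epsilon$,

$$|S-T|\le\epsilon^2\quad\text{when }|x|^N\le\epsilon. \tag{5.7}$$

So $\mathcal M_N$ lies between the volumes of $\{T^2+|x|^{2N}<c\epsilon^2\}$ for $c=1/4$ and $c=6$. By the real-analytic case of (1.2),

$$\mathcal M_{2N_0}(\epsilon)\approx\epsilon^{r_0}|\ln\epsilon|^{p_0},$$

with $r_0>0$ rational and $p_0\le2$. Define $\omega(\epsilon)=\epsilon^r|\ln\epsilon|^p$ to be the largest, as $\epsilon\to0$, of the functions $\epsilon^{r_i}|\ln\epsilon|^{p_i}$ with $i\ge0$. We consider three regions.

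*The intermediate region.* Let

$$\Theta(N,\delta)=\limsup_{\epsilon\to0}\ \omega(\epsilon)^{-1}\big|\{\epsilon^{1/N}\le|x|\le\delta,\ |S|<\epsilon\}\big|.$$

We claim that $\Theta$ is finite for small $\delta$, and that

$$\Theta(N,\delta)\to0\quad\text{as }N\to\infty,\ \delta\to0. \tag{5.8}$$

By Lemma 5.1a), the volume in question is at most a constant times the sum of the terms

$$\epsilon^{r_i}|\ln\epsilon|^{p_i}\int_{\epsilon^{1/N}/2}^\delta u^{\gamma_i+2}|\ln u|^{q_i}du. \tag{5.9}$$

By Lemma 5.1c),

$$\omega(\epsilon)\gtrsim\mathcal M_{2N_0}(\epsilon)\gtrsim\epsilon^{r_i}|\ln\epsilon|^{p_i}\int_{\epsilon^{1/N_0}}^{\epsilon^{1/(2N_0)}/6}u^{\gamma_i+2}|\ln u|^{q_i}du. \tag{5.10}$$

There are three possibilities.

- If $\gamma_i>-3$, the integral in (5.9) is bounded by a quantity that tends to $0$ with $\delta$.
- If $\gamma_i=-3$, then (5.10) shows that (5.9) is at most $(C/N+o(1))\omega$, with $C$ independent of $N$.
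- If $\gamma_i<-3$, then (5.10) shows that (5.9) is $o(\omega)$, because $N>N_0$.

This proves the claim. Taking $N=2N_0$, we also find a ball $U$ about $0$ on which

$$|U\cap\{|S|<\epsilon\}|=O(\omega(\epsilon)). \tag{5.11}$$

*The inner region.* Put $m_N(\epsilon)=|\{|x|^N\le\epsilon,\ 0<T<\epsilon\}|$. By (5.7) and (5.11), $m_N=O(\omega)$. Theorem A then shows that $m_N/\omega$ has a finite limit $A_N$, which depends only on $\hat S$.

By (5.11), the set $U\cap\{|S|\le\epsilon^2\}$ has volume $o(\omega(\epsilon))$. Together with (5.7), this gives

$$m_N(\epsilon-\epsilon^2)-o(\omega)\le|\{|x|^N\le\epsilon,\ 0<S<\epsilon\}|\le m_N(\epsilon+\epsilon^2)+o(\omega).$$

So the middle quantity is $(A_N+o(1))\omega$. The sequence $A_N$ is nondecreasing, and it is bounded by (5.11). Let $A$ be its limit.

*The outer region.* Suppose that $\phi$ vanishes near $0$. By a partition of unity, we may assume that it is supported where $u\ge\delta$ and $v\in(-2,2)^2$. Put $S_u(v)=S(u,uv)$ and $\phi_u(v)=\phi(u,uv)$. Then

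$$I_{S,\phi}(\epsilon)=\int u^2I_{S_u,\phi_u}(\epsilon)\,du. \tag{5.12}$$

By Lemma 5.1a), $V_2(u,\epsilon)=O(\omega)$ uniformly for these $u$.

As $u\to0$, the function $u^{-m}S_u$ tends in $C^m$ to the nonzero polynomial $S_m(1,v)$. So if $U$ is small, $S_u$ is nowhere flat. Near each of its zeros, (1.2) holds with some pair $(r',p')$, where $p'\le1$. At regular points and Morse points this is elementary. At degenerate critical points it follows from Theorem 1.1a), b) of [G1] and our Theorem 1.1a).

In every case, $V_2(u,\epsilon)\gtrsim\epsilon^{r'+\eta}$ for each $\eta>0$; in Case 3 this is (1.3). When $p'=1$, we also have $V_2(u,\epsilon)\gtrsim\epsilon^{r'}|\ln\epsilon|$. Since $V_2=O(\omega)$, the function $\epsilon^{r'}|\ln\epsilon|^{p'}$ is either $\omega$ or $o(\omega)$.

A partition of unity in $v$ now shows that $I_{S_u,\phi_u}/\omega$ converges for each $u$. By dominated convergence in (5.12), $I_{S,\phi}/\omega$ converges. The limit is a nonnegative functional of $\phi$, bounded by $C\|\phi\|_\infty$ in view of (5.11). It is therefore given by a finite measure $\mu$ on $U\setminus\{0\}$.

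*Conclusion.* Let $0\le\chi\le1$ be a cutoff supported in the unit ball and equal to $1$ near $0$. For general $\phi$, write

$$\phi=\phi\chi(\cdot/\delta)+\phi(1-\chi(\cdot/\delta)).$$

For the first term, the upper and lower limits of $I/\omega$ are within $\|\phi\|_\infty\Theta(N,\delta)$ of $A_N\phi(0)$. For the second term, the limit is its integral against $\mu$. Letting $N\to\infty$ and $\delta\to0$, and using (5.8), gives (1.8).

If $(r,p)=(r_0,p_0)$, then $I_{|S|,\phi}\gtrsim\omega$ for positive $\phi$. Parts b) and c) follow, with $\tilde S=S$.

Otherwise $(r,p)=(r_i,p_i)$ for some $i\ge1$. Integrate Lemma 5.1c) over $\epsilon^{1/N}/2\le u\le\epsilon^{1/N}$. This gives

$$I_{|S|,\phi}(\epsilon)\ge c_N\epsilon^{r+(\gamma_i+3)/N}$$

for every large $N$. Together with (5.11), it proves b). Integrating Lemma 5.1b) over a fixed interval of small $u$ gives $I_{|\tilde S|,\phi}\gtrsim\omega$. Part a), applied to $\pm\tilde S$, then proves c).

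Finally, a) and c) show that $(r,p)$ does not depend on the choices made in the construction.

## 6. Counterexamples

**Proof of Theorem 1.4.** Put $\sigma_j=2^{-j!}$. Let $b$ be an even function, nondecreasing in $|t|$, with $b(0)=0$ and

$$b(t)=\sigma_j\quad\text{exactly when}\quad4^{-j}\le|t|\le2\cdot4^{-j}.$$

We fill the gaps with rescaled copies of a fixed smooth increasing step. Since $\sigma_j4^{jN}\to0$ for every $N$, the function $b$ is smooth and flat at $0$.

**a)** Take $S=y^2+b(x)$. Then $\psi=0$, $\rho=b_0=b$, and $\beta$ is a nonzero constant. By (1.7), the mean of $e^{-i\lambda\sigma_j}\lambda^{1/2}J_{S,\phi}(\lambda)$ over $[0,\Lambda]$ tends to

$$\beta\int_{\{b=\sigma_j\}}\phi(x,0)\,dx.$$

This is nonzero for large $j$. It would be zero if $\lambda^{1/2}J_{S,\phi}$ had a limit.

Next, $W(\sigma_j)\sim4\cdot4^{-j}\phi(0)$. The set $\{S<\sigma_j\}$ lies in the rectangle $|x|<4^{-j}$, $|y|<\sigma_j^{1/2}$. So along $\epsilon=\sigma_j$, the ratio of the left side of (1.6) to the right side is at most $1/2+o(1)$.

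**b)** We use the instability of the growth exponent in three variables, a phenomenon that goes back to Varchenko [V]. Choose $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[4/3,5/3]$. For $(x,t)\in\mathbb R^3\times\mathbb R$, put

$$\tau(t)=\sum_{j\ge2}\sigma_{j-1}\chi(4^jt),\qquad S(x,t)=(|x|^2-\tau(t))^2+b(t).$$

This function is smooth, vanishes only at the origin, and has Taylor series $|x|^4$.

If $S<\sigma_j$, then $|t|<4^{-j}$. Hence $\tau(t)\le\sigma_j$ and $|x|^2\le2\sigma_j^{1/2}$. Thus

$$I_{S,\phi}(\sigma_j)\lesssim\sigma_j^{3/4}.$$

On the other hand, $S<2\sigma_j$ whenever $\chi(4^jt)=1$ and $\big||x|^2-\sigma_{j-1}\big|<\sigma_j^{1/2}$. Since $\sigma_{j-1}=\sigma_j^{1/j}$, this gives

$$I_{S,\phi}(2\sigma_j)\gtrsim4^{-j}\sigma_{j-1}^{1/2}\sigma_j^{1/2}=\sigma_j^{1/2+o(1)}.$$

This proves b) for $n=4$. For $n>4$, let $S$ be independent of the additional variables.
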